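\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\T{\mathbb T}\def\C{\mathbb C}
\def\la{\langle}\def\ra{\rangle}
\def\om{\omega}\def\Om{\Omega}\def\ep{\epsilon}
\def\F{{\cal F}}\def\D{{\cal D}}\def\K{{\cal K}}\def\E{{\cal E}}
\def\LL{{\cal L}}\def\MM{{\cal M}}
\def\Op{{\rm Op}}\def\im{{\rm Im}\,}
\def\be{\begin{equation}}\def\ee{\end{equation}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\par\bigskip\noindent{\it #1}\par\smallskip\noindent}

\begin{document}
\begin{center}
{\large\bf AN EXACT QUANTIZATION FORMULA FOR KAM TORI,\\
UNIFORM IN THE PLANCK CONSTANT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
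Let $H=P_0+\ep F_0$ act in $L^2(\R^2)$. Here $P_0$ is a harmonic oscillator with real frequencies, $\ep$ is real, and $F_0$ is a bounded self-adjoint operator with analytic symbol, for instance a potential. We re-expand the quantum normal form of $H$ around a complex frequency and obtain a series free of small denominators. For bounded actions, for $|\ep|$ below a threshold independent of $\hbar$, and for frequencies outside a set of small measure, this series converges uniformly in $\hbar$ and its sum is exactly an eigenvalue of $H$. No integrability is assumed. The same procedure sums the Birkhoff series to the energy of a KAM torus. For oscillators with twist we prove an analogous formula in any number of degrees of freedom.
\end{abstract}

\section{Introduction and statement of the results}

Write $u=(x,\xi)\in\R^{2l}$ and $I_k(u)=(x_k^2+\xi_k^2)/2$, and let
\be\label{ham}
p_\ep(u)=\la\om,I\ra+\frac\tau2|I|^2+\ep f_0(u).
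\ee
If $\tau=0$ and $\om$ is diophantine, a formal canonical transformation brings $p_\ep$ to the Birkhoff series
\be\label{birk}
B(I;\om,\ep)=\la\om,I\ra+\sum_{p\ge1}Y_p(I;\om)\ep^p .
\ee
At a generic elliptic equilibrium the normalizing transformation diverges \cite{Si}, and so does the normal form \cite{Kr}. Two classical theorems nevertheless provide convergent expansions. Cherry's theorem \cite{Ch} requires $l=2$ and a non-real ratio $\om_1/\om_2$, and the system is then integrable. Kolmogorov's theorem \cite{Ko,Mo} applies to real non-integrable systems, one invariant torus at a time.

Graffi and Villegas-Blas \cite{GV} gave a quantum counterpart of the first theorem. In their setting the quantum normal form converges uniformly in $\hbar$ and expresses the eigenvalues with no remainder. Their operators are not self-adjoint, and their perturbations cannot be potentials. Exact formulae with real frequencies were obtained in \cite{GP2,PS} for special perturbations of linear flows on the torus, which are again classically integrable. See also \cite{Ar}, where integrability is restored by an operator-valued counterterm.

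For non-integrable self-adjoint operators, the formulae that are uniform in $\hbar$ carry a remainder \cite{CdV,La,Sj,BGP,Po,BG}. The convergent series known for periodic operators at high energy \cite{Ka} concern a fixed potential, which corresponds to $\ep=O(\hbar^2)$. The difficulty is that a level attached to a KAM torus goes through more and more avoided crossings as $\hbar\to0$, and these produce branch points close to the real $\ep$ axis.

We show here that the quantum normal form still gives exact eigenvalues of such operators, uniformly in $\hbar$, once it is rearranged in an explicit way. To our knowledge this is the first formula of this kind that does not require classical integrability. We study $H(\om,\tau,\ep)=P_0(\om,\tau)+\ep F_0$ in $L^2(\R^l)$, for $0<\hbar\le1$, under the following assumptions.

\begin{itemize}
\item[(A1)] $P_0(\om,\tau)=\la\om,\hat I\ra+\frac\tau2|\hat I|^2$, where $\hat I_k=\frac12(-\hbar^2\partial_k^2+x_k^2)$. The normalized Hermite functions $e_n$, $n\in\N^l$, satisfy
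$$\hat Ie_n=J_ne_n,\qquad J_n:=\hbar(n_1+\tfrac12,\dots,n_l+\tfrac12).$$
\item[(A2)] $F_0=\Op(f_0)$ is the Weyl quantization of a real function $f_0\in\F_\sigma$, for some $\sigma>0$. Here $\F_\sigma$ is the space of Fourier transforms of complex measures $\hat f$ on $\R^{2l}$ with
$$f(u)=\int e^{i\la s,u\ra}\,d\hat f(s),\qquad \|f\|_\sigma:=\int e^{\sigma|s|}\,d|\hat f|(s)<\infty .$$
\end{itemize}

\noindent{\bf Remarks}
\begin{enumerate}
\item The operators $\Op(e^{i\la s,u\ra})$ are unitary, so $\|\Op(f)\|\le\|f\|_\sigma$.
\item (A2) requires no decay at infinity. It allows all real symbols admitted in \cite{GV}, and it allows potentials $f_0=V(x)$ (see the Appendix).
\end{enumerate}

Suppose that the eigenvalue of $P_0(\om,\tau)$ at $e_n$ is simple and isolated, with $\om,\tau$ possibly complex. The perturbation shifts it by the Rayleigh--Schr\"odinger series $\sum_{p\ge1}{\cal N}_p(n,\hbar;\om,\tau)\ep^p$. This is the quantum normal form evaluated at $n$ \cite{GP1,GV}.

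Fix a compact interval $\Lambda\subset(0,\infty)$, let $\kappa=\frac14\min\Lambda$, and set
\be\label{path}
\delta(t)=i\kappa(1-t),\qquad \ep(t)=\ep\,t(2-t).
\ee
Take first $l=2$, $\tau=0$ and frequencies $(\om,1)$ with $\om\in\Lambda$. Define $\E_q=\E_q(n,\hbar;\om,\ep)$ by expanding at $t=0$:
\be\label{resum}
\sum_{p\ge1}{\cal N}_p\big(n,\hbar;(\om+\delta(t),1),0\big)\,\ep(t)^p=\sum_{q\ge1}\E_q\,t^q .
\ee
Thus $\E_1=2\ep{\cal N}_1$, $\E_2=4\ep^2{\cal N}_2-\ep{\cal N}_1$, and so on. Each $\E_q$ is a finite combination of ${\cal N}_1,\dots,{\cal N}_q$ and of their frequency derivatives, all taken at the Cherry frequency $(\om+i\kappa,1)$. The only denominators are $(\om+i\kappa)\nu_1+\nu_2$ with $\nu\in\Z^2\setminus\{0\}$, and their modulus is at least $c|\nu|$. The value $t=1$ corresponds to the real system.

\begin{theorem}\label{th1}
Assume (A1--A2) with $l=2$, $\tau=0$. Let $R>0$, $\gamma>0$ and $N\ge2$. There exist $\ep^*,C>0$ with the following property. For every real $|\ep|<\ep^*$, every $\hbar\in(0,1]$ and every $n$ with $|J_n|\le R$, there is a set $\Gamma_n=\Gamma_n(\hbar,\ep)\subset\Lambda$ with $|\Lambda\setminus\Gamma_n|\le\gamma$ such that, for $\om\in\Gamma_n$:

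\noindent 1. $|\E_q|\le C\min(|\ep|,q^{-N})$ for all $q\ge1$.

\noindent 2. The number
\be\label{qf}
E_n=\hbar\om(n_1+\tfrac12)+\hbar(n_2+\tfrac12)+\sum_{q=1}^\infty\E_q(n,\hbar;\om,\ep)
\ee
is a simple eigenvalue of the self-adjoint operator $H((\om,1),0,\ep)$. If $\om\in\Gamma_n\cap\Gamma_{n'}$ and $n\ne n'$, then $E_n\ne E_{n'}$.

\noindent 3. The same rearrangement of the Birkhoff series (\ref{birk}) at $I=J_n$ has terms $O(q^{-N})$. Its sum is the energy of an invariant torus of $p_\ep$ with actions $J_n$, and it differs from $E_n$ by at most $C\hbar^2$.
\end{theorem}

For general $l$ we make the twist $\tau$ complex instead. As in Kolmogorov's theorem, the frequency $\Om$ of the torus is kept fixed, in the set
$${\cal O}=\{\Om\in\R^l:\ |\Om|\le R,\ |\la\Om,\nu\ra|\ge\gamma|\nu|^{-l}\ \ \forall\,\nu\in\Z^l\setminus\{0\}\}.$$
Given the actions $J$ and $\Om\in{\cal O}$, Proposition \ref{kam} below constructs the classical counterterm $\mu(\tau,\ep)=O(\ep)$ of Lindstedt and Moser \cite{Mo}. It does not depend on $\hbar$ and is holomorphic in $(\tau,\ep)$. For real arguments, (\ref{ham}) has an invariant torus with actions $J$ and frequencies $\Om$ when $\om$ equals
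$$\om(\tau,\ep):=\Om-\tau J+\mu(\tau,\ep).$$
Take $J=J_n$ and $\tau(t)=\tau+\delta(t)$, and define $\E_q$ this time by
\be\label{resum2}
\sum_{p\ge1}{\cal N}_p\big(n,\hbar;\om(\tau(t),\ep(t)),\tau(t)\big)\,\ep(t)^p=\sum_{q\ge1}\E_q\,t^q .
\ee

\begin{theorem}\label{th2}
Assume (A1--A2) with any $l\ge1$. Let $R>0$, $\gamma>0$ and $N\ge2$. There exist $\ep^*,C>0$ such that, for every real $|\ep|<\ep^*$, $\hbar\in(0,1]$, $|J_n|\le R$ and $\Om\in{\cal O}$, the following holds for all $\tau\in\Lambda$ outside a set of measure at most $\gamma$. The coefficients (\ref{resum2}) satisfy $|\E_q|\le C\min(|\ep|,q^{-N})$, and, with $\om=\om(\tau,\ep)$,
$$E_n=\la\om,J_n\ra+\frac\tau2|J_n|^2+\sum_{q=1}^\infty\E_q$$
is a simple eigenvalue of $H(\om,\tau,\ep)$.
\end{theorem}

\noindent{\bf Remarks}
\begin{enumerate}
\item Fix $\hbar$ and $\ep$ in Theorem \ref{th1} and apply Markov's inequality. For $\om$ outside a set of measure $\sqrt\gamma$, formula (\ref{qf}) holds for a fraction at least $1-\sqrt\gamma$ of all the levels with $|J_n|\le R$ of the single operator $H((\om,1),0,\ep)$.
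\item In Theorem \ref{th2}, $\mu$ is Lipschitz in $\Om$ with constant $O(\ep)$. Hence, for each $n$, the pairs $(\om,\tau)$ with $|\om+\tau J_n|\le R$ and $\tau\in\Lambda$ that are not covered have measure $O(\gamma)+O(\ep)$.
\item The exceptional sets depend on $n$, $\hbar$ and $\ep$. The Appendix shows that some frequencies must be excluded. Unbounded perturbations are not treated, nor is the case $\tau=0$, $l\ge3$.
\item Several ingredients come from earlier work. Expansion around a trial oscillator is a familiar device for anharmonic oscillators; see e.g.\ \cite{SZ}. Complex parameter domains that reach the real axis at diophantine points occur in classical KAM theory \cite{CMS,CCL}. The use of non-self-adjointness to separate the levels of different tori underlies the asymptotic formulae of \cite{MS,HSV}. The Moyal estimates follow \cite{BGP,GV}. The last exclusion of parameters is a Wegner estimate \cite{We}; for the motion of eigenvalues in KAM systems see \cite{GH}.
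\end{enumerate}

\section{Proof of the results}

There are five steps. In the first three we conjugate the operator exactly to a Kolmogorov form, for all complex $\delta$ in a disc tangent to the real axis. In the fourth we show that no other level meets the level $n$ in this disc. The fifth collects auxiliary lemmas.

We may assume $\sigma,\gamma\le1$ and $N$ integer. The constants $C,c>0$ depend only on $l,\sigma,\|f_0\|_\sigma,\Lambda,R,\gamma,N$. The threshold $\ep^*$ is reduced finitely many times. The scalar product of $L^2$ is $(\cdot,\cdot)$, linear in the first argument.

\step{1. The complex family}
Let $J=J_n$, $X=I-J$ and $\hat X=\hat I-J$. Let ${\cal T}=\{u\in\R^{2l}:X=0\}$. Since all $J_k>0$, this is an $l$-dimensional torus. Set
$$\D=\{\delta\in\C:\ |\delta|^2\le4\kappa|\im\delta|\},\qquad \eta=|\im\delta|,\qquad \ep_\delta=\ep(1+\delta^2/\kappa^2).$$
The upper half $\D_+$ of $\D$ is a closed disc. It contains the image of $|t|\le1$ under (\ref{path}), whose boundary we call ${\cal C}$. Moreover $\ep_{\delta(t)}=\ep(t)$. The function $\ep(t)$ was chosen so that $\ep_\delta$ is real for real $\delta$.

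Both theorems concern the family
$$h=\la\alpha+\mu,X\ra+\frac\beta2|X|^2+\ep_\delta f_0,\qquad
H_\delta=\la\alpha+\mu,\hat X\ra+\frac\beta2|\hat X|^2+\ep_\delta F_0,$$
with a real parameter $y\in Y$, in one of two cases:
\begin{itemize}
\item[] Case I: $y=\om\in Y=\Lambda$, $\alpha=(\om+\delta,1)$, $\beta=0$, $\mu=0$.
\item[] Case II: $y=(\Om,\tau)\in Y={\cal O}\times\Lambda$, $\alpha=\Om$, $\beta=\tau+\delta$, and $\mu$ is to be found.
\end{itemize}
The real parts of $\om+\delta$ and $\tau+\delta$ are at least $2\kappa$. Hence $H_\delta$ has compact resolvent and a domain independent of the parameters. At $\delta=i\kappa$, where $\mu$ will vanish, it has the simple eigenvalue $0$. By construction, $\sum\E_qt^q$ is the Taylor series of the eigenvalue of $H_{\delta(t)}$ issuing from it.

For a Banach space valued function $f$ on $\Gamma\times\D$, $\Gamma\subset Y$, put
$$\nn f={\rm Lip}(f)+\sum_{p=0}^N\frac1{p!}\sup\|\partial_{\cal C}^pf\|.$$
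The Lipschitz constant and the term $p=0$ are taken over $\Gamma\times\D$. The other terms are taken over $\Gamma\times{\cal C}$, and $\partial_{\cal C}$ is the derivative along ${\cal C}$. For values in $\F_{\sigma'}$ we write $\nn f_{\sigma'}$. By the Leibniz rule, every linear or bilinear estimate carries over to these norms.

We call $f$ {\it symmetric} if $f(y,\bar\delta)=\overline{f(y,\delta)}$. For symbols this is meant at real $u$, and for operators the bar is the adjoint. Then
\be\label{imag}
\|\im f(y,\delta)\|=\tfrac12\|f(y,\delta)-f(y,\bar\delta)\|\le\eta\,{\rm Lip}(f).
\ee

\step{2. The homological equation}
The flows of $I_1,\dots,I_l$ define an action of $\T^l$ by rotations. Let $f^\nu$, $\nu\in\Z^l$, be the Fourier components of $f$ for this action. They satisfy $\{f^\nu,I_k\}=i\nu_kf^\nu$ and $\|f^\nu\|_{\sigma'}\le\|f\|_{\sigma'}$.

The average $f^0$ is a function of $I$. Let $e(f)$ be its value and $v(f)$ its gradient at $I=J$. The average of $e^{i\la s,u\ra}$ is a product of Bessel functions of order zero with arguments $|s_k|\sqrt{2I_k}$, where $s_k\in\R^2$. Its first derivatives in $I$ are bounded by $|s|^2/2$. Therefore
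$$|e(f)|+|v(f)|\le C\|f\|_{\sigma/4}.$$
Write $f=O_p$ if $f$ vanishes to order $p$ on ${\cal T}$. Let $\K$ be the class of symbols with $f-f^0=O_2$. It is closed in each $\F_{\sigma'}$, and its elements satisfy
$$f=e(f)+\la v(f),X\ra+O_2.$$
Finally let $\nn w^+_{\sigma'}$ be the sum of $\nn{\pi w}_{\sigma'}$ over the monomials $\pi(u)$ of degree at most $3$. Up to a loss in $\sigma'$, this norm controls the Poisson and Moyal brackets of $w$ with polynomials of degree at most $4$.

\begin{proposition}\label{hom}
Let $\sigma/2\le\sigma'\le\sigma$, $0<d\le\sigma/4$ and $0<\gamma'\le1$. Let $a\in\K$ and $\Om'\in\C^l$ be symmetric functions on $\Gamma\times\D$ with $\nn a_{\sigma'}\le1$, $\nn{\Om'-\alpha}\le1$ and
\be\label{dioph}
|\la\Om',\nu\ra|\ge\gamma'|\nu|^{-l-4},\qquad\nu\ne0 .
\ee
Put $h_*=\la\Om'-v(a),X\ra+\frac\beta2|X|^2+a$. There are linear maps $S,Z$, which preserve symmetry and do not depend on $\sigma'$ or $d$, such that
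$$\{h_*,Sr\}+r=Zr\in\K,\qquad \nn{Sr}^+_{\sigma'-d}+\nn{Zr}_{\sigma'-d}\le C(\gamma'd)^{-C}\nn r_{\sigma'} .$$
\end{proposition}

\noindent{\bf Proof.}
Let $g=(1+\sum_kX_k)\exp(-\sum_kX_k)$. This is an invariant Gaussian times a polynomial, and $g=1+O_2$. Define
$$Tf=\sum_{\nu\ne0}\frac{gf^\nu}{i\la\Om',\nu\ra}.$$
Let $\pi$ be a monomial. The operator $\pi g\{\cdot,I_k\}^p$ is a differential operator of order $p$ with coefficients bounded in $\F_\sigma$. Applying it to $f^\nu$ gives
$$\|\pi gf^\nu\|_{\sigma'-d}\le C_p(d|\nu|)^{-p}\|f\|_{\sigma'}\qquad\hbox{for every }p.$$
Since $\nn{\la\Om',\nu\ra^{-1}}\le C(|\nu|/\gamma')^C$, we get $\nn{Tf}^+_{\sigma'-d}\le C(\gamma'd)^{-C}\nn f_{\sigma'}$. Moreover
\be\label{Teq}
\{\la\Om',X\ra,Tf\}+f=gf^0+(1-g)f\in\K .
\ee
Now $h_*=e(a)+\la\Om',X\ra+h'$ with $h'=O_2$. Put $r'=\{h',Tr\}$ and $Sr=Tr+Tr'$. Then
$$\{h_*,Sr\}+r=\big[\{\la\Om',X\ra,Tr\}+r\big]+\big[\{\la\Om',X\ra,Tr'\}+r'\big]+\{h',Tr'\}.$$
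The first two terms lie in $\K$ by (\ref{Teq}). We have $r'=O_1$, and hence $Tr'=O_1$. In action-angle variables one sees that $\{O_2,O_1\}=O_2$, so the third term lies in $\K$ as well. The estimates follow by sharing the loss $d$ among these finitely many operations. \hfill$\square$

\step{3. The Kolmogorov iteration and its quantization}
\begin{proposition}\label{kam}
For $|\ep|<\ep^*$ there is a closed set $\Gamma^0\subset Y$, with $|\Lambda\setminus\Gamma^0|\le\gamma/2$ in Case I and $\Gamma^0=Y$ in Case II, and there are symmetric functions $\mu$, $a\in\K$ and $\rho$ on $\Gamma^0\times\D$, with the following properties.

\noindent 1. They are holomorphic in $\delta$ inside $\D$, they vanish at $\delta=i\kappa$, and
$$\nn\mu+\nn a_{\sigma/2}\le C|\ep|,\qquad\nn\rho_{\sigma/4}\le C|\ep|\hbar^2 .$$
For given $J$, only $\rho$ depends on $\hbar$. In Case I, $\mu=0$.

\noindent 2. The vectors $\alpha$ and $\Om':=\alpha+\mu+v(a)$ satisfy (\ref{dioph}) with $\gamma'=c$. In Case II, $\Om'=\Om$.

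\noindent 3. A convergent product of Lie transforms takes $h$ to $\la\alpha+\mu,X\ra+\frac\beta2|X|^2+a$.

\noindent 4. $H_\delta$ is conjugate, by a bounded invertible operator, to
$$\tilde H=\la\alpha+\mu,\hat X\ra+\frac\beta2|\hat X|^2+\Op(a+\rho).$$
\end{proposition}

\noindent{\bf Proof.}
Let $p_*=\la\alpha,X\ra+\frac\beta2|X|^2$ and $\sigma_j=\frac\sigma2(1+2^{-j})$. We construct generators $w_j$, and write $\LL_j=\{\cdot,w_j\}$ and $\Phi_j=e^{\LL_{j-1}}\cdots e^{\LL_0}$. The inductive hypothesis is
$$\Phi_j(p_*+\la\mu_j,X\ra+\ep_\delta f_0)=p_*+\la\mu_j,X\ra+a_j+r_j,\qquad\Phi_jX=X+b_j,$$
with $a_j\in\K$ and
$$\nn{r_j}_{\sigma_j}\le\ep_j,\qquad\nn{\mu_j}+\nn{a_j}_{\sigma_j}+\nn{b_j}_{\sigma_j}\le c_0 .$$
Here $c_0$ is a small constant. We also require $\mu_j=0$ in Case I and $\mu_j+v(a_j)=0$ in Case II. We start from $\mu_0=a_0=b_0=0$, $r_0=\ep_\delta f_0$ and $\ep_0=C|\ep|$.

Let $\Om_j=\alpha+\mu_j+v(a_j)$. In Case II it equals $\Om$. In Case I we use Lemma \ref{den} to remove a set of $\om$ of measure at most $\gamma2^{-j-3}$, after which $\Om_j$ satisfies (\ref{dioph}) with $\gamma'=c4^{-j}$. Let $S_j,Z_j$ be the maps of Proposition \ref{hom} for $h_*=p_*+\la\mu_j,X\ra+a_j$.

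In Case I put $\lambda=0$. In Case II define $\lambda\in\C^l$ by the linear equation
$$\lambda+v(Z_j\la\lambda,b_j\ra)=-v(Z_jr_j).$$
Proposition \ref{hom} with $d=\sigma/4$ and $\gamma'=\gamma$ shows that its matrix differs from the identity by at most $Cc_0\le1/2$, for all $j$. Hence $\nn\lambda\le C\ep_j$. In both cases set
$$\tilde r=r_j+\la\lambda,b_j\ra,\qquad w_j=S_j\tilde r,\qquad\mu_{j+1}=\mu_j+\lambda,\qquad a_{j+1}=a_j+Z_j\tilde r .$$
The required identities then hold at step $j+1$ with
$$r_{j+1}=(e^{\LL_j}-1-\LL_j)h_*+(e^{\LL_j}-1)(\la\lambda,X\ra+\tilde r),\qquad b_{j+1}=e^{\LL_j}(X+b_j)-X .$$

Apply Proposition \ref{hom} and Lemma \ref{lie} with losses comparable to $2^{-j}$. They give a constant $A\ge1$ with the following property. If $A^{j+1}\ep_j\le1$, then $\nn{w_j}^+_{\sigma_{j+1}}$ and the increments of $\mu_j,a_j,b_j$ are at most $A^{j+1}\ep_j$, and one can take $\ep_{j+1}=A^{j+1}\ep_j^2$. This recursion gives
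$$A^{j+2}\ep_j=(A^2\ep_0)^{2^j}.$$
So the induction closes for small $\ep^*$, and the limits $\mu,a$ have norm $O(\ep)$. In Case I we apply Lemma \ref{den} once more, to $v(a)$, removing measure at most $\gamma/4$. With the limiting value of $\mu$ in $h$ we have
$$h_j:=\Phi_jh=p_*+\la\mu,X\ra+a_j+r_j+\la\mu-\mu_j,b_j\ra,$$
which proves assertions 2 and 3.

To quantize, let $\MM_j=\{\cdot,w_j\}_M$ be the Moyal bracket with $w_j$, and put $\rho_j=e^{\MM_{j-1}}\cdots e^{\MM_0}h-h_j$. Then $\rho_0=0$, and Duhamel's formula gives
$$\rho_{j+1}=e^{\MM_j}\rho_j+\int_0^1e^{(1-t)\MM_j}(\MM_j-\LL_j)e^{t\LL_j}h_j\,dt .$$
On a polynomial of degree at most $4$, the operator $\MM_j-\LL_j$ reduces to $\hbar^2$ times a bilinear expression in third derivatives. Together with Lemma \ref{lie}, this yields
$$\nn{\rho_{j+1}-\rho_j}_{\sigma_{j+1}/2}\le C^{j+1}\ep_j\big(\nn{\rho_j}_{\sigma_j/2}+\hbar^2\big).$$
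Hence $\rho_j\to\rho$ with the stated bound. Each operation used preserves symmetry and holomorphy, and all $w_j$ vanish where $\ep_\delta=0$. This proves assertion 1.

The operator $H_\delta$ differs from $\Op(h)$ by a scalar, which conjugation leaves unchanged. The operators $W_j=\Op(w_j)$ are bounded and have bounded commutator with $H_\delta$. So $e^{\pm iW_j/\hbar}$ preserve the domain, and conjugation by $e^{iW_j/\hbar}$ acts on symbols as $e^{\MM_j}$. Since $\sum\|W_j\|<\infty$, the products of these exponentials converge in norm, and so do their inverses. The conjugated operators differ from $\tilde H$ by operators whose norm tends to zero. Passing to the limit in the resolvents proves assertion 4. No bound on the conjugating operator will be needed. \hfill$\square$

\medskip
At $\delta=0$ the $w_j$ are real, and the product of their flows converges to a real analytic canonical map. The image of ${\cal T}$ under this map is an invariant torus of $h$ with actions $J$, frequencies $\Om'$ and energy $e(a)$.

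In Case II the iteration depends on $(\tau,\delta,\ep)$ only through $(\beta,\ep_\delta)$. With supremum norms it converges in the same way for all complex $|\beta|<3\max\Lambda$ and all small complex $\ep_\delta$. This defines the holomorphic counterterm $\mu$ of Theorem \ref{th2}.

\step{4. Absence of level crossings}
We assume $\hbar\le\hbar_0$, with $\hbar_0$ a small constant. The remaining values of $\hbar$ are treated at the end of this step. From now on $\nu$ also denotes the operator $\hat X/\hbar$, so that $\nu e_m=(m-n)e_m$. Let $\la\nu\ra=(1+|\nu|^2)^{1/2}$, and let $\Pi$ be the projection onto $e_n^\perp$. With $e=e(a)$ and $v=v(a)$ we have
$$\tilde H=e+\hbar\la\Om',\nu\ra+\frac\beta2\hbar^2|\nu|^2+Q,\qquad Q=\Op(a-e-\la v,X\ra+\rho).$$
Let $\Theta=\la\nu\ra^s$ or $\Theta=\la\nu_1\ra^{-s}$, with $s\in\N$. By Lemma \ref{weights},
\be\label{Qb}
\nn{\Theta Q\la\nu\ra^{-p}\Theta^{-1}}\le C_s|\ep|\hbar^p,\qquad p=1,2 .
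\ee
Take $s=0$ and interpolate between this bound and its adjoint. Since $Q$ is symmetric, we obtain
\be\label{form}
\la\nu\ra^{-p/2}Q\la\nu\ra^{-p/2}\ \hbox{ has norm and Lipschitz constant at most }C|\ep|\hbar^p .
\ee

We first construct a quasimode. Let $V=\frac\beta2|\nu|^2+\hbar^{-2}Q$, so that $\tilde H-e=\hbar(\la\Om',\nu\ra+\hbar V)$. Starting from $\varphi_0=e_n$, define
$$\zeta_p=(V\varphi_{p-1},e_n),\qquad
\varphi_p=\la\Om',\nu\ra^{-1}\Pi\Big(\sum_{j=1}^{p-1}\zeta_j\varphi_{p-j}-V\varphi_{p-1}\Big).$$
By (\ref{dioph}) and (\ref{Qb}), each step loses only a fixed power of $\la\nu\ra$. Also $Ve_n=\hbar^{-2}Qe_n$. Hence $\nn{\zeta_p}+\nn{\la\nu\ra^s\varphi_p}\le C_{p,s}|\ep|$ for all $p\ge1$ and all $s$. These are the Rayleigh--Schr\"odinger coefficients of $\la\Om',\nu\ra$ perturbed by $V$. Pairing the formal eigenvalue equations at $\delta$ and $\bar\delta$ shows that the $\zeta_p$ are symmetric. Put
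$$L=2l+13,\qquad M=(4L+6)N,\qquad\varphi=\sum_{p=0}^M\hbar^p\varphi_p,\qquad\zeta=\sum_{p=1}^M\hbar^{p+1}\zeta_p,$$
and $K=\tilde H-e-\zeta$. Then
\be\label{quasi}
\|K\varphi\|\le C\hbar^M,\qquad(\varphi,e_n)=1,\qquad\|\varphi-e_n\|\le C\hbar,\qquad\nn\zeta\le C|\ep|\hbar^2 .
\ee

The main estimate concerns the operator $B=\Pi K\Pi$ on $e_n^\perp$. It requires no information on the classical motion away from the torus.

\begin{proposition}\label{res}
One can remove from $\Gamma^0$ a set of $\om$ of measure at most $C\hbar$ (in Case II, a set of $\tau$ of such measure for each $\Om$) so that
$$\|B^{-1}\|\le\hbar^{-L}\qquad\hbox{for all }\delta\in\D_+ .$$
\end{proposition}

\noindent{\bf Proof.}
In Case I let $\Pi_\pm$ be the projections on $\pm\nu_1>0$, and let $B_\sharp$ be either of the operators $B_\pm=\Pi_\pm B\Pi_\pm$. In Case II let $B_\sharp=B$. All these operators have compact resolvent, so a lower bound implies invertibility.

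\smallskip\noindent
(a) {\it For $\eta>0$ one has $\|B_\sharp^{-1}\|\le C\eta^{-1}\hbar^{-2}$.}

In Case II the vector $\Om'=\Om$ is real. By (\ref{imag}), (\ref{form}) and (\ref{quasi}),
$$\im(B\psi,\psi)\ge\eta\hbar^2(\tfrac12-C|\ep|)\,\||\nu|\psi\|^2\ge\tfrac14\eta\hbar^2\|\psi\|^2 .$$

In Case I write $B_\pm=\hbar((\om+\delta)\nu_1+\nu_2)+G$. The operator $\la\nu\ra^{-1/2}G\la\nu\ra^{-1/2}$ is symmetric in the sense of Step 1, and its norm and Lipschitz constant are at most $C|\ep|\hbar$. For $\psi=\Pi_\pm\psi$ let $A_k=(|\nu_k|\psi,\psi)$, so that $\|\psi\|^2\le A_1$. The real part of $(B_\pm\psi,{\rm sgn}(\nu_2)\psi)$ gives
\be\label{shell}
A_2\le CA_1+C\hbar^{-1}\|B_\pm\psi\|\,\|\psi\| .
\ee
By (\ref{imag}),
$$\pm\im(B_\pm\psi,\psi)\ge\eta\hbar\big(A_1-C|\ep|(A_1+A_2)\big).$$
These two inequalities give $\eta\hbar A_1\le C\|B_\pm\psi\|\,\|\psi\|$, which proves (a).

\smallskip\noindent
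(b) {\it At $\delta=0$ one has $\|B_\sharp^{-1}\|\le\hbar^{-l-3}$ outside a set of measure $C\hbar$.}

Here $y$ stands for $\om$, or for $\tau$ with $\Om$ fixed. The operator $B_\sharp(y)$ is self-adjoint and bounded below by $c\sum\hat I_k-C$. Let $\lambda_1(y)\le\lambda_2(y)\le\dots$ be its eigenvalues. By the min-max principle, only the first $C\hbar^{-l}$ of them can be smaller than $1$.

For two admissible values $y<y'$, join $B_\sharp(y)$ to $B_\sharp(y')$ by a straight segment. This is an analytic self-adjoint family, so its ordered eigenvalues are piecewise analytic and obey the first order perturbation formula (\cite{Kt}, Chapter VII). Let $\psi$ be a normalized eigenvector at some point of the segment, with eigenvalue in $[-\hbar,\hbar]$. We claim that
$$\pm\big((B_\sharp(y')-B_\sharp(y))\psi,\psi\big)\ge c\hbar^2(y'-y),$$
where the sign is $-$ for $B_-$ and $+$ otherwise. In Case II this follows from (\ref{form}) and (\ref{quasi}). In Case I, (\ref{shell}) holds along the whole segment and gives $A_2\le CA_1$. The left side is then at least $\hbar(y'-y)(1-C|\ep|)A_1$.

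Each ordered eigenvalue therefore moves in a fixed direction while it is in $[-\hbar,\hbar]$, and it cannot re-enter this interval after leaving it. It follows that the set $\{y:|\lambda_j(y)|<\hbar^{l+3}\}$ has diameter at most $C\hbar^{l+1}$. Summing over $j$ proves (b).

\smallskip\noindent
(c) {\it For the remaining $y$ one has $\|B_\sharp^{-1}\|\le C\hbar^{-2l-10}$ on $\D_+$.}

We have $\|(B_\sharp(\delta)-B_\sharp(0))\psi\|\le C|\delta|(\|B_\sharp(0)\psi\|+\|\psi\|)$. If $|\delta|\le\hbar^{l+4}$, the bound follows from (b) and a Neumann series. Otherwise $\eta\ge\hbar^{2l+8}/4\kappa$, and it follows from (a). This settles Case II.

\smallskip\noindent
(d) {\it The coupling between $B_+$ and $B_-$ in Case I.}

Let $\Theta=\la\nu_1\ra^{-170}$, $\Sigma=\{\nu\ne0:|\nu_1|\le\hbar^{-1/10}\}$ and $D=\hbar\la\Om',\nu\ra-\zeta$. Fix a large constant $C_1$. At the points of $\Sigma$ with $|\nu|\ge C_1\hbar^{-1/10}$, the component $\nu_2$ dominates, so $|D|\ge c\hbar\la\nu\ra$. At the other points of $\Sigma$, (\ref{dioph}) gives $|D|\ge c\hbar^{8/5}\ge\hbar^2\la\nu\ra^2$.

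For $\psi=\Pi\psi$ let $\psi_\Sigma$ be its restriction to $\Sigma$. Use (\ref{Qb}) with $p=1$ on the first set and with $p=2$ on the second. This gives
$$\|\Theta Q\psi_\Sigma\|\le C|\ep|\,\|\Theta D\psi_\Sigma\| .$$
Since $Q-\Op(a+\rho)$ is diagonal,
$$D\psi_\Sigma=\big(B\psi-Q\psi_\Sigma-\Op(a+\rho)(\psi-\psi_\Sigma)\big)_\Sigma .$$
Now $\|\Theta(\psi-\psi_\Sigma)\|\le\hbar^{17}\|\psi\|$, and $\Theta\Op(a+\rho)\Theta^{-1}$ is bounded by Lemma \ref{weights}. As $|D|\ge\hbar^2$ on $\Sigma$, we obtain
\be\label{strip}
\|\Theta\psi\|\le C\hbar^{-2}\big(\|B\psi\|+\hbar^{17}\|\psi\|\big).
\ee

On the other hand,
$$B_\pm\Pi_\pm\psi=\Pi_\pm B\psi-\Pi_\pm\Op(a+\rho)(1-\Pi_\pm)\psi .$$
By Lemma \ref{weights} the last term has norm at most $C\|\Theta\psi\|$. The component of $\psi$ on $\nu_1=0$ has norm at most $\|\Theta\psi\|$. Hence (c) and (\ref{strip}) give
$$\|\psi\|\le C\hbar^{-14}(\|B\psi\|+\|\Theta\psi\|)\le C\hbar^{-16}\|B\psi\|+C\hbar\|\psi\| .$$
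Since $L=17$ in Case I, the proposition follows. \hfill$\square$

\bigskip\noindent{\bf Proof of Theorems \ref{th1} and \ref{th2}}

\noindent
Choose $\hbar_0$ so small that the set removed in Proposition \ref{res} has measure at most $\gamma/2$. Fix one of the remaining values of $y$.

\smallskip\noindent{\it The eigenvalue.}
For $\delta\in\D_+$ and $|z|\le\hbar^{L+1}$ we have $\|(B-z)^{-1}\|\le2\hbar^{-L}$. Put
$$\psi(z)=\varphi-(B-z)^{-1}\Pi(K-z)\varphi .$$
By (\ref{quasi}), $(\psi,e_n)=1$ and $\|\psi-e_n\|\le C\hbar$. Moreover $(K-z)\psi=F(z)e_n$, where $F$ is the Schur complement of $B-z$ in $K-z$. The eigenvalues of $K$ in this disc are therefore the zeros of $F$, with the same algebraic multiplicities.

Let $\varphi^*=\varphi(y,\bar\delta)$. It satisfies (\ref{quasi}) with $K^*$ in place of $K$. Hence
$$F(z)=((K-z)\psi,\varphi^*)=-z(1+O(\hbar))+O(\hbar^M).$$
By Rouch\'e's theorem $F$ has exactly one zero in the disc. This zero is simple and of size $O(\hbar^M)$. Thus $H_\delta$ has a simple eigenvalue
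\be\label{E}
E(\delta)=e+\zeta+O(\hbar^M),
\ee
and no other eigenvalue within $\hbar^{L+1}$ of $e+\zeta$. Since $\hat Xe_n=0$, we also have
\be\label{small}
|E(\delta)|=|(\Op(a+\rho)\psi,e_n)|\le C|\ep|,\qquad E(i\kappa)=0 .
\ee

The family $H_\delta$ is holomorphic and $e+\zeta$ is continuous. So $E$ coincides, near each point of $\D_+$, with the local holomorphic branch of a simple eigenvalue. In particular the Taylor coefficients of $E(\delta(t))$ are the $\E_q$.

\smallskip\noindent{\it The coefficients.}
At $\delta=0$ the operator $H_\delta$ is self-adjoint, and $E(0)$ lies at distance at least $\hbar^{L+1}/2$ from the rest of its spectrum. By regular perturbation theory $E$ is holomorphic and bounded for $|\delta|\le\varrho:=c\hbar^{L+1}$. The union of this disc with $\D_+$ contains the disc $|\delta-i\kappa|^2\le\kappa^2+\varrho^2/2$. Hence $E(\delta(t))$ is holomorphic and bounded by $C$ for $|t|\le1+\hbar^{2L+3}$. It follows that $E(0)=\sum\E_q$, and
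\be\label{c1}
|\E_q|\le C(1+\hbar^{2L+3})^{-q}.
\ee

The $\E_q$ are also the Fourier coefficients of $E$ on ${\cal C}$, where $e+\zeta$ is bounded in $C^N$. So (\ref{E}) and (\ref{small}) give
\be\label{c2}
|\E_q|\le Cq^{-N}+C\hbar^M,\qquad|\E_q|\le C|\ep| .
\ee
If $q\le\hbar^{-4L-6}$, then $\hbar^M\le q^{-N}$ and we use (\ref{c2}). Otherwise $q\hbar^{2L+3}\ge\sqrt q$, and (\ref{c1}) gives $|\E_q|\le Ce^{-\sqrt q/2}$. This proves the bounds and both quantization formulae for $\hbar\le\hbar_0$.

\smallskip\noindent{\it The range $\hbar_0\le\hbar\le1$.}
The normal operator $H_\delta-\ep_\delta F_0$ has the eigenvalues $\hbar\la\alpha+\mu,\nu\ra+\frac\beta2\hbar^2|\nu|^2$, with $n+\nu\in\N^l$. Their real part exceeds $1$ unless $|\nu|\le C(\hbar_0)$.

In Case I the finitely many remaining eigenvalues with $\nu\ne0$ stay away from $0$ on $\D_+$, by Proposition \ref{kam}. In Case II we remove a set of $\tau$ of measure at most $\gamma$ so that $|\la\Om,\nu\ra+\frac\tau2\hbar|\nu|^2|\ge c$ for these $\nu$. The same conclusion then holds for small $\ep^*$. Indeed $\mu=O(\ep)$, and on $\D_+$ either $|\delta|$ is small or $\eta$ is bounded below.

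After reducing $\ep^*$ in terms of $\hbar_0$, regular perturbation theory gives a simple eigenvalue $E(\delta)=O(\ep)$, holomorphic in a fixed neighbourhood of $\D_+$. Its Taylor coefficients decay geometrically, so the same conclusions hold.

\smallskip\noindent{\it The remaining assertions of Theorem \ref{th1}.}
Suppose $E_n=E_{n'}$. This eigenvalue is simple, so the two branches for the family $H((\om+\delta(t),1),0,\ep(t))$ agree near $t=1$. They then agree at $t=0$, which forces $n=n'$.

For assertion 3, we show that the Taylor series of $e$ in $t$ is the rearranged series $\sum Y_p(J)\ep(t)^p$. The generators $w_j$ are holomorphic in $t$ and vanish at $t=0$. In formal Birkhoff coordinates, the torus of Proposition \ref{kam} is therefore an exact Lagrangian graph $I=J+\partial_\theta\chi(\theta,t)$, where $\chi$ is a formal series in $t$ without constant term. The Birkhoff series is constant on this graph.

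Suppose that $\chi_q$ is the first coefficient of $\chi$ that depends on $\theta$. Then $\la(\om+i\kappa,1),\partial_\theta\chi_q\ra$ is constant, which is impossible because no denominator vanishes. Hence $\partial_\theta\chi=0$, and the claim follows.

Since $e$ is holomorphic inside ${\cal C}$ and bounded in $C^N({\cal C})$, its coefficients are $O(q^{-N})$ and sum to its value at $\delta=0$. Finally $E-e=O(\hbar^2)$. This follows from (\ref{E}) and (\ref{quasi}) when $\hbar\le\hbar_0$, and it is trivial otherwise. \hfill$\square$

\step{5. Auxiliary results}
We have used freely that $\F_{\sigma'}$ is a Banach algebra, and that a derivative of order $p$ maps $\F_{\sigma'}$ to $\F_{\sigma'-d}$ with norm at most $C_pd^{-p}$.

\begin{lemma}\label{lie}
Let $\LL=\{\cdot,w\}$, $\MM=\{\cdot,w\}_M$ and $\|\nabla w\|_{\sigma'}=\int|s|e^{\sigma'|s|}d|\hat w|$. For $0<d<\sigma'$,
$$\frac1{q!}\|\LL^qf\|_{\sigma'-d}\le\Big(\frac{\|\nabla w\|_{\sigma'}}d\Big)^q\|f\|_{\sigma'},$$
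and the same bound holds for $\MM$. Moreover
$$\|(\MM-\LL)f\|_{\sigma'-d}\le C\hbar^2d^{-6}\|w\|_{\sigma'}\|f\|_{\sigma'} .$$
\end{lemma}

\noindent{\bf Proof.}
The brackets of $e^{i\la s,u\ra}$ and $e^{i\la s',u\ra}$ are multiples of $e^{i\la s+s',u\ra}$. Up to a common sign, the factors are $s\wedge s'$ and $\frac2\hbar\sin(\frac\hbar2s\wedge s')$, where $\wedge$ is the symplectic form. Both are bounded by $|s'|\,|s+s'|$. So one bracket with loss $d/q$ costs a factor $q\|\nabla w\|_{\sigma'}/({\rm e}d)$, and $(q/{\rm e})^q\le q!$. The two factors differ by at most $\hbar^2|s|^3|s'|^3/24$, which gives the last estimate. \hfill$\square$

\begin{lemma}\label{den}
In Case I, let $v$ be a symmetric $\C^2$-valued function on $\Gamma\times\D$ with $\nn v$ small enough. Let $0<\gamma_1\le1$. One can remove from $\Gamma$ a relatively open set of measure at most $C\gamma_1$ so that
$$|\la\alpha+v,\nu\ra|\ge c\gamma_1^2|\nu|^{-6}\qquad\hbox{for all }\delta\in\D,\ \nu\ne0 .$$
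\end{lemma}

\noindent{\bf Proof.}
The case $\nu_1=0$ is clear. The ratio $\vartheta=(\om+\delta+v_1)/(1+v_2)$ differs from $\om+\delta$ by a symmetric function with Lipschitz constant at most $1/2$. Therefore
$$|\vartheta(\om,0)-\vartheta(\om',0)|\ge\tfrac12|\om-\om'|,\qquad|\vartheta(\om,\delta)-\vartheta(\om,0)|\le2|\delta|,\qquad|\im\vartheta|\ge\eta/2 .$$
Remove the $\om$ for which $|\nu_1\vartheta(\om,0)+\nu_2|<\gamma_1\nu_1^{-2}$ for some $\nu$ with $\nu_1\ne0$. For each $\nu_1$ only $C|\nu_1|$ values of $\nu_2$ matter, and each contributes measure at most $4\gamma_1|\nu_1|^{-3}$. The total is at most $C\gamma_1$.

Take a remaining $\om$. If $4|\delta|\le\gamma_1|\nu_1|^{-3}$, then $|\nu_1\vartheta+\nu_2|\ge\gamma_1\nu_1^{-2}/2$. Otherwise
$$|\im(\nu_1\vartheta+\nu_2)|\ge|\delta|^2/8\kappa\ge c\gamma_1^2|\nu_1|^{-6}.\eqno\square$$

\begin{lemma}\label{weights}
Let $\Theta=\la\nu\ra^s$ or $\Theta=\la\nu_1\ra^{-s}$, with $s\in\N$. Uniformly for $0<\hbar\le1$ and $|J|\le R$, every $f\in\F_{\sigma/4}$ satisfies
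$$\|\Theta\Op(f)\Theta^{-1}\|+\|\Pi_\pm\Op(f)(1-\Pi_\pm)\la\nu_1\ra^s\|\le C_s\|f\|_{\sigma/4}.$$
If $f\in\K$, then for $p=1,2$
$$\|\Theta\,\Op\big(f-e(f)-\la v(f),X\ra\big)\la\nu\ra^{-p}\Theta^{-1}\|\le C_s\hbar^p\|f\|_{\sigma/4}.$$
\end{lemma}

\noindent{\bf Proof.}
Normalize $\|f\|_{\sigma/4}=1$. Let $S^m$ be the class of smooth functions all of whose derivatives are $O(\la u\ra^m)$. All symbols below stay in bounded subsets of these classes.

Let $G=\Op(g)$ with $g\in S^0$. Since $I_k$ is quadratic, the symbol of ${\rm ad}_{\nu_k}^jG$ is a sum of elements of $S^0$ multiplied by monomials of degree at most $j$ in $(x_k,\xi_k)$. By the Calder\'on--Vaillancourt theorem,
\be\label{ad}
\|({\rm ad}_{\nu_k}^jG)\psi\|\le C_j\|(1+\hat I_k)^{j/2}\psi\| .
\ee
We have $1+\hat I_k\le C\la\nu_k\ra$ and $\nu_k^sG=\sum_j\binom sj({\rm ad}^j_{\nu_k}G)\nu_k^{s-j}$. Hence $\|\nu_k^sG\psi\|\le C_s\|\la\nu_k\ra^s\psi\|$. Using duality for the negative weight, we conclude that $\Theta G\Theta^{-1}$ is bounded.

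Let $\pi_j$ be the projection on $\nu_1=j$. For $j\le0$ we have $\hat I_1\le R$ on its range. So (\ref{ad}) and its adjoint give
$$\|\pi_jG\pi_{j'}\|\le C_s\la j-j'\ra^{-s-3}\qquad\hbox{if }\min(j,j')\le0 .$$
Summing over $\pm j>0\ge\pm j'$ completes the first estimate.

For the second, put $f_1=f-e(f)$ and $f_2=f_1-\la v(f),X\ra$, so that $f_p=O_p$. We claim that
\be\label{div}
f_p=\sum_{|m|=p}g_mX^m,\qquad g_m\in S^{-2},
\ee
uniformly in $J$, even when some $J_k$ are small.

For large $|u|$ it suffices to divide by $(\sum X_k)^p$. By compactness and a partition of unity, it remains to work near a given point $(u^0,J^0)$ with $J^0_k\ge0$. If some $X_k$ is nonzero there, divide by $X_k^p$. Otherwise rotate each plane so that $\xi_k^0=0$. Up to a unit, $X_k$ is then a Weierstrass polynomial in $x_k$ with coefficients depending on $(\xi_k,J_k)$. Its degree $d_k$ is $1$ if $J_k^0>0$, and $2$ if $J_k^0=0$.

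The function $f_p$ is holomorphic in a fixed complex neighbourhood of $u^0$. Repeated Weierstrass division gives $f_p=\sum_{|m|\le p}g_mX^m$ with uniformly bounded holomorphic $g_m$. For $|m|<p$, the $g_m$ are polynomials of degree less than $d_k$ in each $x_k$.

When all $J_k>0$ and $\xi$ is real and close to $0$, all roots of the Weierstrass polynomials are real and simple, and they define points of ${\cal T}$. Since $f_p$ vanishes at these points, $g_0$ vanishes for such $\xi$, and hence identically. If $p=2$, the same argument applied to $\partial f_2/\partial I_k$ removes the terms with $|m|=1$. This proves (\ref{div}).

Let $\Delta_k$ be the Laplacian in $(x_k,\xi_k)$. The Weyl calculus gives the exact identity
$$\Op(gX_k)=\Op(g)\hat X_k-\frac{i\hbar}2\Op(\{g,I_k\})+\frac{\hbar^2}8\Op(\Delta_kg).$$
The bracket with $I_k$ maps $S^m$ to $S^{m+1}$ and commutes with multiplication by $X$. Applying the identity repeatedly to (\ref{div}), we obtain
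$$\Op(f_p)=\hbar^p\sum_{|m|\le p}G_m\nu^m,\qquad G_m\in\Op(S^0).$$
The second estimate now follows from the boundedness of $\Theta G_m\Theta^{-1}$. For $p=1$ the remaining term $\hbar\la v(f),\nu\ra$ is estimated directly. \hfill$\square$

\bigskip\bigskip\noindent{\bf\Large Appendix}

\medskip\noindent
{\it Potentials.} Assumption (A2) holds for $f_0=V(x)$ if $V$ is real analytic and periodic, or a real finite sum of exponentials $e^{i\la s,x\ra}$, or a real Gaussian times a polynomial. It also holds for sums and products of such functions. After the dilation $x_1\mapsto\sqrt\om\,x_1$, the operator of Theorem \ref{th1} is the Schr\"odinger operator
$$-\frac{\hbar^2}2\Delta+\frac12(\om^2x_1^2+x_2^2)+\ep V(\sqrt\om\,x_1,x_2).$$

\noindent{\it Some frequencies must be excluded.} Fix $\hbar$, and take $m\ne n$ such that $\nu=m-n$ satisfies $\om_0\nu_1+\nu_2=0$ for some $\om_0$ inside $\Lambda$. Let $F_0=(\cdot,e_n)e_m+(\cdot,e_m)e_n$. Its symbol is a Gaussian times a polynomial, so (A2) holds.

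The left side of (\ref{resum}) is $\frac12\big(D(t)-\sqrt{D(t)^2+4\ep(t)^2}\big)$, where $D(t)=\hbar\nu_1(\om-\om_0+\delta(t))$. Let $\ep\ne0$ and $\om=\om_0$. The radicand has a simple zero at the point $t\in(0,1)$ where
$$2|\ep|\,t(2-t)=\hbar\kappa|\nu_1|(1-t).$$
This zero stays inside the unit disc for $\om$ near $\om_0$. Hence the series (\ref{qf}) diverges on an interval of frequencies, however small $\ep$ is.

\begin{thebibliography}{BGP}
\bibitem[Ar]{Ar} V. Arnaiz, Convergence of quantum Lindstedt series and semiclassical renormalization, arXiv:2301.12728.
\bibitem[BGP]{BGP} D. Bambusi, S. Graffi, T. Paul, Normal forms and quantization formulae, Commun. Math. Phys. 207 (1999).
\bibitem[BG]{BG} D. Borthwick, S. Graffi, A local quantum version of the Kolmogorov theorem, Commun. Math. Phys. 257 (2005).
\bibitem[CCL]{CCL} R. Calleja, A. Celletti, R. de la Llave, Domains of analyticity of Lindstedt expansions of KAM tori in dissipative perturbations of Hamiltonian systems, arXiv:1506.00057.
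\bibitem[CMS]{CMS} C. Carminati, S. Marmi, D. Sauzin, There is only one KAM curve, Nonlinearity 27 (2014).
\bibitem[Ch]{Ch} T. M. Cherry, On the solution of Hamiltonian systems of differential equations in the neighbourhood of a singular point, Proc. London Math. Soc. 27 (1928).
\bibitem[CdV]{CdV} Y. Colin de Verdi\`ere, Quasi-modes sur les vari\'et\'es riemanniennes, Invent. Math. 43 (1977).
\bibitem[GH]{GH} S. Gomes, A. Hassell, Semiclassical scarring on tori in KAM Hamiltonian systems, J. Eur. Math. Soc. 24 (2022).
\bibitem[GP1]{GP1} S. Graffi, T. Paul, The Schr\"odinger equation and canonical perturbation theory, Commun. Math. Phys. 108 (1987).
\bibitem[GP2]{GP2} S. Graffi, T. Paul, Convergence of a quantum normal form and an exact quantization formula, J. Funct. Anal. 262 (2012).
\bibitem[GV]{GV} S. Graffi, C. Villegas-Blas, A uniform quantum version of the Cherry theorem, arXiv:math-ph/0702021.
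\bibitem[HSV]{HSV} M. Hitrik, J. Sj\"ostrand, S. V\~u Ng\d oc, Diophantine tori and spectral asymptotics for nonselfadjoint operators, Amer. J. Math. 129 (2007).
\bibitem[Ka]{Ka} Yu. Karpeshina, Perturbation Theory for the Schr\"odinger Operator with a Periodic Potential, Lecture Notes in Math. 1663, Springer, 1997.
\bibitem[Kt]{Kt} T. Kato, Perturbation Theory for Linear Operators, Springer, 1966.
\bibitem[Ko]{Ko} A. N. Kolmogorov, On conservation of conditionally periodic motions for a small change in Hamilton's function, Dokl. Akad. Nauk SSSR 98 (1954).
\bibitem[Kr]{Kr} R. Krikorian, On the divergence of Birkhoff normal forms, Publ. Math. IH\'ES 135 (2022).
\bibitem[La]{La} V. F. Lazutkin, KAM Theory and Semiclassical Approximations to Eigenfunctions, Springer, 1993.
\bibitem[MS]{MS} A. Melin, J. Sj\"ostrand, Bohr--Sommerfeld quantization condition for non-selfadjoint operators in dimension 2, Ast\'erisque 284 (2003).
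\bibitem[Mo]{Mo} J. Moser, Convergent series expansions for quasi-periodic motions, Math. Ann. 169 (1967).
\bibitem[PS]{PS} T. Paul, L. Stolovitch, Quantum singular complete integrability, J. Funct. Anal. 271 (2016).
\bibitem[Po]{Po} G. Popov, Invariant tori, effective stability, and quasimodes with exponentially small error terms I, II, Ann. Henri Poincar\'e 1 (2000).
\bibitem[SZ]{SZ} R. Seznec, J. Zinn-Justin, Summation of divergent series by order dependent mappings, J. Math. Phys. 20 (1979).
\bibitem[Si]{Si} C. L. Siegel, On the integrals of canonical systems, Ann. of Math. 42 (1941).
\bibitem[Sj]{Sj} J. Sj\"ostrand, Semi-excited states in nondegenerate potential wells, Asymptotic Anal. 6 (1992).
\bibitem[We]{We} F. Wegner, Bounds on the density of states in disordered systems, Z. Phys. B 44 (1981).
\end{thebibliography}
\end{document}
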